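\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\cjoin}{\#\textsc{Join}}
\newcommand{\Wone}{\#\mathrm{W}[1]}

\title{The Exact Complexity of Temporal Motif Parameters,\\ and a Complete Parameterised Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
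We classify the complexity of all \emph{temporal motif parameters}. These are the finite linear combinations of pattern counts in a temporal graph, where a pattern may constrain the order of its edges and the time that passes between them. Examples are the numbers of temporal homomorphisms, temporal subgraphs, paths with bounded waiting times, and $\delta$-temporal motifs. We prove three results:
\begin{itemize}
\item[(1)] Evaluating a temporal motif parameter is equivalent, up to polylogarithmic factors, to counting the solutions of a finite and computable set of \emph{static} join queries.
\item[(2)] Every recursively enumerable class of temporal motif parameters is fixed-parameter tractable if these queries have bounded adaptive width, and $\Wone$-hard otherwise.
\item[(3)] We obtain explicit criteria for which edge-ordered graphs can be counted as subgraphs in FPT time, and for which $\delta$-temporal motifs can be counted in near-linear time. Every other $\delta$-temporal motif is as hard to count as triangles or $4$-cycles.
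\end{itemize}
This gives a temporal counterpart of the theory of Curticapean, Dell and Marx, as proposed by Madathil, Meeks and Roth. The algorithm in (1) applies the Baker--Campbell--Hausdorff formula along a binary subdivision of time. The matching lower bound recovers each commutator used by the algorithm from a signed sum over temporal graphs.
\end{abstract}

\section{Introduction}
A temporal graph records when each of its edges is present. A standard way to analyse such a graph is to count small patterns whose edges occur in a prescribed order and within a prescribed time window~\cite{PBL17,LBC19}. Which of these counts can be computed efficiently?

For static graphs this question has a general answer. Curticapean, Dell and Marx~\cite{CDM17} write any linear combination of subgraph counts as a linear combination of homomorphism counts. They then prove \emph{complexity monotonicity}: such a combination is as hard as its hardest term.

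Madathil, Meeks and Roth~\cite{MMR26} began the corresponding programme for temporal graphs. They introduced homomorphisms from patterns with partially ordered edges, and gave an FPT algorithm for patterns of bounded \emph{toadwidth}. They also classified the graph classes that are tractable under all total orders. \v{C}ert\'ik~\cite{Cer26} proved a hardness criterion for arbitrary posets, classified the patterns whose cover graphs have bounded cycle rank, and found a tractable class of unbounded toadwidth. These complexity results concern a single homomorphism count without time windows. The conclusion of~\cite{MMR26} proposes to build on them a unifying framework for temporal pattern counting in the spirit of~\cite{CDM17}.

The obstacle is that complexity monotonicity fails for temporal homomorphisms. Take a path whose edges are not ordered at all. Its homomorphisms can be counted in polynomial time. Yet, splitting them by the order of their timestamps gives a linear combination that contains every total order on the edges of the path, and these terms are hard~\cite{MMR26,Cer26}.

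In this paper we identify the structure that survives such cancellation, and we show that it determines the complexity exactly.

\paragraph*{The Model: Temporal Graphs with a Unit of Time}
In applications, timestamps are integers and the input includes a duration $\delta$. We take $\delta$ as the unit of time, which leads to the following definition.

\begin{definition}[Temporal Graphs]\label{def:host}
A \emph{temporal graph} $\Gamma$ consists of a finite vertex set $V(\Gamma)$ and a finite set $E(\Gamma)$ of edges $(uv,\tau)$, where $u\neq v$ are vertices and $\tau\in\Q$ is a \emph{timestamp}. We require that no two distinct timestamps differ by an integer, and we set $|\Gamma|=|V(\Gamma)|+|E(\Gamma)|$.
\end{definition}

Parallel edges and simultaneous edges are allowed, as in~\cite{MMR26}. The requirement on differences is a normalisation. It can always be met without changing the order of the timestamps, or which of them are at most $\delta,2\delta,\dots,M\delta$ apart (Observation~\ref{obs:scale}).

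\paragraph*{Temporal Motif Parameters}
We separate the graph structure of a pattern from its time constraints.

\begin{definition}[Skeletons and Kernels]
A \emph{skeleton} $H$ consists of a finite set $V(H)$ of vertices, a finite set $I(H)$ of \emph{time variables}, and a set $E(H)$ of edges $(uv,i)$ with $u\ne v$ in $V(H)$ and $i\in I(H)$. Every time variable must occur in an edge. A \emph{homomorphism} $h\colon H\to\Gamma$ maps vertices to vertices and time variables to timestamps so that edges are mapped to edges. We write $t_h\in\Q^{I(H)}$ for its restriction to $I(H)$.

A \emph{kernel} on a finite set $I$ is a function $\psi\colon\Q^I\to\Q$ such that, for some $M$, the value $\psi(t)$ depends only on the signs of the numbers $t_i-t_j-d$, where $i,j\in I$ and $d$ is an integer with $|d|\le M$.
\end{definition}

\begin{definition}[Temporal Motif Parameters]
A \emph{temporal motif parameter} is a finite sum of functions of the form
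\[\hom(H,\psi)\colon\ \Gamma\ \mapsto\sum_{h\colon H\to\Gamma}\psi(t_h),\]
where $H$ is a skeleton and $\psi$ is a kernel on $I(H)$.
\end{definition}

For a temporal pattern $(H,R,\vartheta)$ of~\cite{MMR26}, the time variables are the elements of $R$, and $\psi$ is the indicator of the order-preserving maps. Kernels also express strict orders, time windows and bounded waiting times. To require that two vertices have distinct images, subtract the count in which they are identified. To forbid an edge $(uv,i)$, subtract the count in which it is added. So the definition includes subgraph counts, and counts of subgraphs that are induced in every snapshot they use. It does not include conditions that quantify over all other edges of $\Gamma$, such as ``no further edge lies in the window''.

\subsection{Our Results}
We make three contributions:
\begin{itemize}
\item[(1)] We associate with each temporal motif parameter a finite set of static join queries, its \emph{shadow}, and prove that the two are equally hard.
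\item[(2)] We deduce a parameterised dichotomy for all classes of temporal motif parameters.
\item[(3)] We work out explicit classifications for temporal subgraphs and for $\delta$-temporal motifs.
\end{itemize}

\paragraph*{Temporal Motif Counting is Equivalent to Counting Static Joins}
An \emph{order} of $I$ is a bijection $\sigma\colon I\to\{1,\dots,|I|\}$, which we also regard as a vector in $\Q^I$. An expression containing $\eps$ denotes its value for all sufficiently small rational $\eps>0$. For a kernel $\psi$ we set
\[\overline\psi(t)=\frac1{|I|!}\sum_\sigma\psi(t+\eps\sigma),\]
and we call $\psi$ \emph{balanced} if $\psi=\overline\psi$. In words, a balanced kernel treats ties as if they were broken at random.

We show in Section~\ref{sec:normal} that each temporal motif parameter has a unique and computable \emph{normal form}
\begin{equation}\label{eq:normal}
f=\sum_H\hom(H,\varphi_H).
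\end{equation}
Here $H$ ranges over the isomorphism types of skeletons, each $\varphi_H$ is balanced and invariant under the automorphisms of $H$, and only finitely many $\varphi_H$ are non-zero. The complexity of $f$ is governed by the iterated discontinuities of these kernels.

\begin{definition}[Forests and Jumps]
A \emph{forest on} $I$ is a sequence $F$ of rooted trees whose leaves are the elements of $I$ and whose inner nodes each have a left and a right child. For a set $X$ of inner nodes, let $\sigma_X$ be the left-to-right order of the leaves after the two subtrees at every node of $X$ have been exchanged. The \emph{jump} of a kernel $\psi$ along $F$ at $p\in\Q^I$ is
\[\Delta_F\psi(p)=\sum_X(-1)^{|X|}\,\psi(p+\eps\sigma_X).\]
We call $F$ \emph{visible} for $\psi$ if $\Delta_F\psi(p)\neq0$ for some $p$.
\end{definition}

For example, the tree with leaves $1$ and $2$ is visible for the condition $t_1\le t_2$, and also for the window $|t_1-t_2|\le1$. It is not visible for a constant kernel.

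A \emph{join query} $Q$ is a finite family of sets of variables, called \emph{atoms}. An instance of $\cjoin(Q)$ lists, for each atom, the permitted tuples of values of its variables. The task is to count the assignments that are permitted by all atoms. The size of an instance is its number of tuples.

\begin{definition}[Shadow]
For a node $y$ of a forest, let $\up y$ consist of $y$ and its ancestors. For a skeleton $H$ and a forest $F$ on $I(H)$, the join query $Q(H,F)$ has an atom $\{u,v\}\cup\up i$ for each edge $(uv,i)$ of $H$. The \emph{shadow} of $f$ is the finite set
\[\Sh(f)=\{Q(H,F)\mid F\text{ is visible for }\varphi_H\}.\]
\end{definition}

Throughout, $g$ denotes a computable function, which may change between statements.

\begin{theorem}[Temporal Complexity Monotonicity]\label{thm:main}
Let $f$ be a temporal motif parameter whose skeletons have at most $k$ time variables. The set $\Sh(f)$ is computable from $f$, and the following hold uniformly in $f$.
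\begin{enumerate}
\item[(a)] The value $f(\Gamma)$ can be computed in time $g(f)\,|\Gamma|\log^k|\Gamma|$ with at most $g(f)\log^k|\Gamma|$ oracle calls to problems $\cjoin(Q)$ with $Q\in\Sh(f)$. Each call has size at most $g(f)\,|\Gamma|$.
\item[(b)] For each $Q\in\Sh(f)$, an instance of $\cjoin(Q)$ of size $N$ can be solved in time $g(f)\,N\log N$ with at most $g(f)$ oracle calls to $f$. Each call has size at most $g(f)\,N$.
\end{enumerate}
In particular, for every $s\geq1$, the parameter $f$ can be evaluated in time $|\Gamma|^{s+o(1)}$ if and only if $\cjoin(Q)$ can be solved in time $N^{s+o(1)}$ for all $Q\in\Sh(f)$.
\end{theorem}

The theorem needs no complexity assumption. It reduces the search for the optimal exponent of any temporal motif parameter to a question about static joins.

\paragraph*{A Complexity Dichotomy for Temporal Motif Parameters}
A \emph{fractional independent set} of a join query $Q$ gives non-negative rational weights $\mu$ to the variables so that each atom has weight at most $1$. The \emph{$\mu$-width} of $Q$ is the minimum, over its tree decompositions, of the largest weight of a bag. The \emph{adaptive width} $\adw(Q)$, due to Marx~\cite{Marx11}, is the supremum of the $\mu$-widths. We define the \emph{shadow width} of $f$ as
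\[\sw(f)=\max\{\adw(Q)\mid Q\in\Sh(f)\},\]
with $\sw(0)=0$. For a class $\mathcal F$ of temporal motif parameters we consider the following problem.

\begin{mdframed}
$\#\textsc{TemporalMotif}(\mathcal F)$\\
\textbf{Input:} A description of some $f\in\mathcal F$, and a temporal graph $\Gamma$\\
\textbf{Parameter:} The length of the description of $f$\\
\textbf{Output:} $f(\Gamma)$
\end{mdframed}

\begin{theorem}\label{thm:dichotomy}
Every temporal motif parameter $f$ can be evaluated in time $g(f)\,|\Gamma|^{3\sw(f)+O(1)}$. Hence $\#\textsc{TemporalMotif}(\mathcal F)$ is fixed-parameter tractable if $\mathcal F$ has bounded shadow width. If $\mathcal F$ is recursively enumerable and has unbounded shadow width, then the problem is $\Wone$-hard.
\end{theorem}

\paragraph*{Explicit Classifications for Temporal Subgraphs and $\delta$-Temporal Motifs}
An \emph{edge-ordered graph} $P=(H,\preccurlyeq)$ is a simple graph with a partial order on its edges. We view it as a skeleton in which each edge is its own time variable. An \emph{embedding} of $P$ is a vertex-injective homomorphism such that $e\prec e'$ implies $t_e\le t_{e'}$. It is \emph{strict} if $e\prec e'$ implies $t_e<t_{e'}$.

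\begin{definition}[Temporal Matchings]
A \emph{temporal matching} of size $m$ in $P$ consists of $2m$ distinct edges $e_1\prec e_1',\dots,e_m\prec e_m'$ and $2m$ distinct vertices $u_j\in e_j$ and $v_j\in e_j'$. We require that some linear extension of $\preccurlyeq$ places every $e_j'$ immediately after $e_j$.
\end{definition}

The next result is a temporal version of the subgraph dichotomy of Curticapean and Marx~\cite{CM14}.

\begin{theorem}\label{thm:sub}
Let $\mathcal C$ be a recursively enumerable class of edge-ordered graphs. Counting embeddings of $P\in\mathcal C$ into a temporal graph, parameterised by $|P|$, is fixed-parameter tractable if the vertex-cover number and the size of temporal matchings are both bounded on $\mathcal C$. Otherwise it is $\Wone$-hard. The same holds for strict embeddings.
\end{theorem}

Finally, we consider the model of Paranjape, Benson and Leskovec~\cite{PBL17}. A \emph{$\delta$-temporal motif} is a sequence of edges $e_1,\dots,e_k$, some of which may be parallel. Its occurrences are the vertex-injective homomorphisms with $t_1<\dots<t_k\le t_1+\delta$, where $\delta=1$ in our units. Linear-time algorithms for two-vertex motifs and for three-edge stars on three vertices are given in~\cite{PBL17}. We show that little more is possible.

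\begin{theorem}\label{thm:delta}
A $\delta$-temporal motif can be counted in time $|\Gamma|\log^{O(1)}|\Gamma|$ if it is a star with three edges, or if all but at most one of its edges join the same two vertices. For every other $\delta$-temporal motif, counting triangles or counting $4$-cycles in a static graph with $m$ edges reduces in time $O(m\log m)$ to $O(1)$ counts of that motif in temporal graphs of size $O(m)$.
\end{theorem}

The window matters here. The motif $sa,sa,sb,sb$ is hard by Theorem~\ref{thm:delta}, but without the window it can be counted by prefix sums. We also note that the proofs of Theorems~\ref{thm:main}, \ref{thm:dichotomy} and~\ref{thm:delta} apply unchanged to directed edges, which are used in~\cite{PBL17}. The criterion in Theorem~\ref{thm:delta} then ignores directions.

\paragraph*{Origins of the Methods}
Replacing comparisons by equalities of binary prefixes is the classical idea behind range trees. Abo Khamis, Chichirim, Kormpa and Olteanu~\cite{AKCKO22} used it to relate Boolean intersection joins to disjunctions of equality joins. Dudek and Gawrychowski~\cite{DG20} proved that counting permutation patterns of length four is equivalent to counting $4$-cycles. These are the closest precedents that we know for Theorem~\ref{thm:main}.

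A direct prefix expansion produces joins that may be much harder than $f$. To avoid them we use the fact, going back to Chen~\cite{Chen57}, that the logarithm of a time-ordered exponential is a sum of commutators. Our lower bound combines the interpolation method of~\cite{CDM17} with signed families of temporal graphs. Signed families with lexicographic timestamps, and interpolation with order polynomials, were used for single poset patterns by \v{C}ert\'ik~\cite{Cer26}. Our signs come from commutators instead, which lets us treat arbitrary kernels and nested time scales.

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$, and $\one[\cdot]$ for the indicator of a statement. Homomorphisms and isomorphisms between skeletons map vertices to vertices, time variables to time variables, and edges to edges. We write $\Aut(H)$ for the automorphism group of $H$.

\subsection{Timestamps and Kernels}
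\begin{observation}\label{obs:scale}
Suppose that the timestamps are integers in $[0,T]$, and let $\delta$ and $M$ be positive integers. Divide all timestamps by $\delta+1/K$, where $K>\max(T,M)$ is an integer. The result satisfies Definition~\ref{def:host}. For $0\le d\le M$, a difference was at most $d\delta$ before the division if and only if it is at most $d$ afterwards.
\end{observation}
\begin{proof}
If $\tau-\tau'=d(\delta+1/K)$ for an integer $d$, then $K$ divides $d$ and $|d|\le T$, so $d=0$. The second assertion follows from $0\le d/K<1$.
\end{proof}

Conversely, rational timestamps with common denominator $\delta$ give an integer instance with duration $\delta$. So our lower bounds also hold for integer timestamps.

A kernel is described by $M$ and by its value on each feasible sign pattern. A rational point with a given feasible sign pattern can be found by linear programming. Both $\overline\psi$ and $\Delta_F\psi$ are kernels with the same $M$ as $\psi$. In particular, visibility is decidable.

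A point $t\in\Q^I$ is \emph{generic} if $t_i-t_j\notin\mathbb Z$ for all $i\ne j$. At generic points we have $\overline\psi=\psi$, and every point $t+\eps\sigma$ is generic. Therefore $\overline\psi$ is balanced, and a balanced kernel is determined by its values at generic points.

\subsection{Join Queries}
The \emph{primal graph} of a join query connects two variables if they lie in a common atom. Tree decompositions of the query are those of its primal graph. An atom is an \emph{ear} if all the variables that it shares with other atoms lie in a single other atom. A query is \emph{acyclic} if repeatedly deleting ears leaves at most one atom. For a fixed acyclic query $Q$, the problem $\cjoin(Q)$ can be solved in time $O(N\log N)$ by the counting version of Yannakakis' algorithm; see~\cite{Men25}.

\subsection{Parameterised Complexity Theory}
We follow~\cite{FG06}. A problem is $\Wone$-hard if counting $\kappa$-cliques, parameterised by $\kappa$, reduces to it by a parameterised Turing reduction. Running times refer to a word RAM in which a timestamp fits into a constant number of words. Longer timestamps only add to the cost of sorting them. We assume that all inputs have size at least $2$.

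\section{Normal Forms and an Isolation Lemma}\label{sec:normal}
We first construct a normal form. We then show that an oracle for $f$ gives access to each of its terms.

\begin{lemma}\label{lem:normal}
Given a temporal motif parameter, one can compute a representation of the form~\eqref{eq:normal}. This does not increase the maximum number of time variables.
\end{lemma}
\begin{proof}
We make the kernels balanced by induction on the number of time variables. Write
\[\hom(H,\psi)=\hom(H,\overline\psi)+\hom(H,\psi-\overline\psi).\]
If $h$ is injective on $I(H)$, then $t_h$ is generic by Definition~\ref{def:host}, so $h$ contributes nothing to the second term. Group the other homomorphisms by the partition $\pi$ of $I(H)$ into their fibres. Let $H/\pi$ be obtained by identifying the time variables in each block and deleting duplicate edges. The homomorphisms with partition $\pi$ correspond to the homomorphisms from $H/\pi$ that are injective on time variables. Injectivity is expressed by a kernel, so their contribution has the form $\hom(H/\pi,\psi_\pi)$. Since $H/\pi$ has fewer time variables than $H$, the induction hypothesis applies.

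Finally, add up the kernels of isomorphic skeletons and average each kernel over the automorphisms of its skeleton. This preserves the value of the parameter and keeps the kernels balanced.
\end{proof}

Fix a representation~\eqref{eq:normal} of $f$ and any skeleton $H$. An \emph{$H$-colouring} $c$ of $\Gamma$ maps the vertices and timestamps of $\Gamma$ to the vertices and time variables of $H$, respectively, so that edges are mapped to edges. For $A\subseteq E(H)$, let $\Gamma_A$ be obtained by deleting the edges whose colour is not in $A$.

Let $z$ be a vector of positive integers indexed by $V(H)\cup I(H)$. We obtain $\Gamma_A^z$ from $\Gamma_A$ as follows. Each vertex $v$ is replaced by $z_{c(v)}$ copies. Each timestamp $\tau$ is replaced by the copies $\tau+\eta,\dots,\tau+z_{c(\tau)}\eta$. Each edge is replaced by all combinations of copies of its endpoints and its timestamp. Here $\eta=1/(2D\max z)$, where $D$ is a common denominator of the timestamps. With this choice, copies of distinct timestamps $\tau,\tau'$ have their difference in the same open interval between consecutive integers as $\tau-\tau'$. Copies of one timestamp differ by less than $1$. In particular, $\Gamma_A^z$ satisfies Definition~\ref{def:host}.

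\begin{lemma}[Isolation]\label{lem:isolate}
The function $z\mapsto\sum_{A\subseteq E(H)}(-1)^{|E(H)\setminus A|}f(\Gamma_A^z)$ is a polynomial of degree at most $g(f)$. Its coefficient of $\prod_{x\in V(H)\cup I(H)}z_x$ is
\[|\Aut(H)|\sum_{\substack{h\colon H\to\Gamma\\ c\circ h=\mathrm{id}}}\varphi_H(t_h).\]
\end{lemma}
\begin{proof}
Let $K$ be a skeleton. A homomorphism $h'\colon K\to\Gamma_A^z$ consists of a homomorphism $h\colon K\to\Gamma_A$ and, for each $x\in V(K)\cup I(K)$, a choice of a copy of $h(x)$. Fix $h$, choose the copies independently and uniformly, and choose a uniform order $\sigma$ of $I(K)$.

The value $\varphi_K(t_{h'}+\eps\sigma)$ depends only on the relative order of the coordinates within each fibre of $h$ on $I(K)$. The random choices are invariant under permutations of each fibre, so these relative orders are jointly uniform. The same is true for $t_h+\eps\sigma$. Hence the average of $\overline{\varphi_K}(t_{h'})$ is $\overline{\varphi_K}(t_h)$. Since $\varphi_K$ is balanced, we obtain
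\[f(\Gamma_A^z)=\sum_K\ \sum_{h\colon K\to\Gamma_A}\varphi_K(t_h)\prod_{x\in V(K)\cup I(K)}z_{c(h(x))}.\]

The alternating sum over $A$ keeps exactly those $h\colon K\to\Gamma$ for which $c\circ h$ is surjective on edges. The monomial $\prod_xz_x$ selects those for which $c\circ h$ is bijective on vertices and time variables. Together, these conditions say that $c\circ h$ is an isomorphism, so $K=H$. As $\varphi_H$ is invariant, each automorphism $c\circ h$ contributes the same amount as the identity.
\end{proof}

\begin{corollary}\label{cor:unique}
The normal form is unique.
\end{corollary}
\begin{proof}
For a generic $t\in\Q^{I(H)}$, let $H_t$ be the temporal graph obtained from $H$ by replacing each $i$ by $t_i$, with its natural $H$-colouring. For $\Gamma=H_t$, the coefficient in Lemma~\ref{lem:isolate} is $|\Aut(H)|\,\varphi_H(t)$. So $f$ determines $\varphi_H$ at generic points, and hence everywhere.
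\end{proof}

\section{The Equivalence with Static Joins}
In this section we prove Theorem~\ref{thm:main}, starting with the algorithm.

\subsection{From Temporal Motifs to Joins}
The first step removes time windows. The \emph{germ} of a kernel $\psi$ at $p$ is the kernel
\[(G_p\psi)(t)=\psi(p+\eps(t-p)).\]
It depends only on the comparisons between the coordinates of $t-p$. The next lemma is a form of the Brianchon--Gram relation. We prove it with half-space indicators, in the style of Varchenko and Gelfand~\cite{VG87}.

\begin{lemma}\label{lem:germs}
Every kernel $\psi$ is a finite, computable, rational linear combination of its own germs $G_p\psi$.
\end{lemma}
\begin{proof}
Let $I=[k]$ with $k\geq1$. A \emph{monomial} is a product that contains, for each $i$, at most one factor of the form $\one[t_i\ge t_j+d]$ or $\one[t_i>t_j+d]$ with $j<i$ and $d\in\mathbb Z$. The boundary hyperplanes of its factors have a common point, since their equations can be solved for $t_1,t_2,\dots$ in turn.

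We first show that $\psi$ is a linear combination of monomials. Write $t=(t',t_k)$, and list the expressions $t_j+d$ with $j<k$ and $|d|\le M$ as $b_1,\dots,b_r$. As a function of $t_k$, the kernel is a step function with these breakpoints. Thus $\psi(t)$ equals its value at $t_k\to-\infty$ plus
\begin{align*}
\sum_{a=1}^r\one[b_a\notin\{b_1,\dots,b_{a-1}\}]\,\Big(&\big(\psi(t',b_a)-\psi(t',b_a-\eps)\big)\,\one[t_k\ge b_a]\\
{}+{}&\big(\psi(t',b_a+\eps)-\psi(t',b_a)\big)\,\one[t_k>b_a]\Big).
\end{align*}
The value at $-\infty$ and all the coefficients are kernels in $t'$, so induction on $k$ gives the expansion.

For each monomial in the expansion choose a common point of its hyperplanes, and let $Z$ be the set of these points. Let $W_s$ be spanned by the subproducts of these monomials that have at most $s$ factors, and set $W_{-1}=0$. Then $\psi\in W_{k-1}$.

The operator $G_p$ is linear and multiplicative. It fixes a half-space indicator whose boundary contains $p$, and it replaces any other by its value at $p$. So $1-G_p$ preserves every $W_s$. It maps a subproduct $m$ with $s$ factors to $0$ if $p$ lies on all hyperplanes of $m$, and into $m+W_{s-1}$ otherwise. It follows that $\prod_{p\in Z}(1-G_p)$ maps $W_s$ into $W_{s-1}$. Its $k$-th power therefore annihilates $\psi$.

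Expanding this identity expresses $\psi$ as a linear combination of non-empty products of operators $G_p$, applied to $\psi$. Each such term is a single germ, because $G_{p'}G_p$ and $G_{p+\eps(p'-p)}$ agree on each of the finitely many half-space indicators involved.
\end{proof}

Let $\gamma$ be a rational-valued function on the orders of $I$. For a tuple $x=(x_i)_{i\in I}$ from a totally ordered set, let $\overline\gamma(x)$ be the average of $\gamma(\sigma)$ over the orders $\sigma$ such that $x_i<x_j$ implies $\sigma(i)<\sigma(j)$. For a forest $F$, set
\[\gamma[F]=\sum_X(-1)^{|X|}\gamma(\sigma_X).\]
If $\varphi$ is a balanced kernel and $\gamma_p(\sigma)=\varphi(p+\eps\sigma)$, then the definitions give
\begin{equation}\label{eq:germ}
(G_p\varphi)(t)=\overline{\gamma_p}(t-p)\qquad\text{and}\qquad\gamma_p[F]=\Delta_F\varphi(p).
\end{equation}

We now let the $x_i$ be bit strings of length $L$, ordered lexicographically. A \emph{test} $\chi$ for a forest has two parts. First, it gives each inner node $y$ a level $\ell(y)\in\{0,\dots,L-1\}$, where levels do not decrease from parent to child. Second, it prescribes some individual bits of the strings $x_i$. We set $\chi(x)=1$ if the prescribed bits are correct and, for each inner node $y$, the strings at the leaves below $y$ agree in their first $\ell(y)$ bits. Otherwise $\chi(x)=0$.

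The following identity is the main step of the algorithm. Its point is that each test is multiplied by the jump along its own forest.

\begin{lemma}[Commutator Expansion]\label{lem:lie}
Let $|I|=k\ge1$. In time $g(k)L^{k-1}$ one can list triples $(a,F,\chi)$, each consisting of a rational number, a forest on $I$ and a test for that forest, such that for all $\gamma$ and $x$,
\[\overline\gamma(x)=\sum_{(a,F,\chi)}a\cdot\gamma[F]\cdot\chi(x).\]
\end{lemma}
\begin{proof}
We work in the $\Q$-algebra spanned by the words over $I$ without repeated letters. The product is concatenation, and it is zero if a letter repeats. The words of length $k$ are the orders of $I$, and we extend $\gamma$ linearly, with value $0$ on shorter words. Elements without constant term are nilpotent, so $\exp$ and $\log$ are finite sums. For two such elements $U,V$, the Baker--Campbell--Hausdorff formula (see~\cite[Chapter~3]{Reu93}) states that
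\[\log(e^Ue^V)=U+V+B(U,V).\]
Here $B$ is a fixed, computable, rational linear combination of iterated commutators with between $2$ and $k$ entries, each entry being $U$ or $V$.

For a leaf $i$ set $\langle i\rangle=i$. For a tree $T$ with left and right subtrees $T_1,T_2$, set $\langle T\rangle=\langle T_1\rangle\langle T_2\rangle-\langle T_2\rangle\langle T_1\rangle$. For a forest, let $\langle F\rangle$ be the product over its trees. Then $\langle F\rangle=\sum_X(-1)^{|X|}\sigma_X$, so $\gamma(\langle F\rangle)=\gamma[F]$.

Write $w\sqsubseteq w'$ if the string $w$ is a prefix of $w'$. For $|w|\le L$ define
\[S_w=\prod_{w\sqsubseteq w',\ |w'|=L}\exp\Big(\sum_{i\,:\,x_i=w'}i\Big)\qquad\text{and}\qquad Z_w=\log S_w,\]
where the product is taken in lexicographic order. For the empty string $\emptyset$, the degree-$k$ part of $S_\emptyset$ is the average of the orders compatible with $x$. Hence $\overline\gamma(x)=\gamma(S_\emptyset)$. Moreover $S_w=S_{w0}S_{w1}$ for $|w|<L$. Applying the formula above recursively yields
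\begin{equation}\label{eq:bch}
Z_w=\sum_{i\,:\,w\sqsubseteq x_i}i\ +\ \sum_{\ell=|w|}^{L-1}\ \sum_{w\sqsubseteq w',\ |w'|=\ell}B(Z_{w'0},Z_{w'1}).
\end{equation}

\begin{claim}
For $m\in[k]$ and $0\le r\le L$, one can list at most $g(k)L^{m-1}$ triples $(a,T,\chi)$ with the following properties. Each $T$ is a tree with $m$ distinct leaves from $I$, and $\chi$ is a test for $T$ with all levels at least $r$. For all $x$ and all $w$ of length $r$, the degree-$m$ part of $Z_w$ is
\[\sum_{(a,T,\chi)}a\cdot\chi(x)\cdot\one[w\sqsubseteq x_i\text{ for all leaves $i$ of }T]\cdot\langle T\rangle.\]
\end{claim}

We prove the claim by induction on $m$. The case $m=1$ is the first sum in~\eqref{eq:bch}. For $m>1$, fix $\ell$ and a commutator of $B$ with entries $Z_{w'b_1},\dots,Z_{w'b_s}$, where $s\ge2$. Fix positive degrees $m_1+\dots+m_s=m$ for its entries, and substitute the lists for $m_j$ and $r=\ell+1$. These lists do not depend on $w'$.

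Consider a resulting term, built from trees $T_1,\dots,T_s$. It vanishes if two of the trees share a leaf. Otherwise the commutator joins them into one tree $T$. The term depends on $w'$ only through the condition that $w'b_j\sqsubseteq x_i$ for all $j$ and all leaves $i$ of $T_j$. Summing over $w'$ replaces this condition by three others:
\begin{itemize}
\item all strings at the leaves of $T$ have the prefix $w$;
\item these strings agree in their first $\ell$ bits;
\item bit $\ell+1$ is $b_j$ at the leaves of $T_j$.
\end{itemize}
We give level $\ell$ to all new inner nodes and add the prescribed bits to the test. The term then has the required form. There are at most $L$ choices of $\ell$, so the number of terms is at most $g(k)\,L\cdot L^{m-s}\le g(k)L^{m-1}$. The same recursion bounds the time needed to list them. This proves the claim.

Finally, substitute the lists for $r=0$ into $S_\emptyset=\sum_sZ_\emptyset^s/s!$ and keep the terms of degree $k$. Each non-zero term has the form $a\,\chi(x)\langle F\rangle$ for a forest $F$ on $I$. Applying $\gamma$ proves the lemma.
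\end{proof}

\begin{lemma}\label{lem:joins}
Let $H$ be a skeleton with $k\ge1$ time variables, let $\gamma$ be a function on their orders, and let $p\in\Q^{I(H)}$. Set $L=\lceil\log_2(k|\Gamma|)\rceil$. In time $g(H,\gamma)\,|\Gamma|L^k$ one can write
\[\sum_{h\colon H\to\Gamma}\overline\gamma(t_h-p)\]
as a linear combination of the solution counts of at most $g(k)L^{k-1}$ instances of queries $Q(H,F)$ with $\gamma[F]\ne0$.

In each instance, every atom has at most $2|E(\Gamma)|$ tuples. The vertices of $H$ take values in $V(\Gamma)$. Each node $y$ takes bit strings of some length $b(y)$ as values, where $\sum_{y\in\up i}b(y)=L$ for every leaf $i$.
\end{lemma}
\begin{proof}
An isolated vertex of $H$ contributes a factor $|V(\Gamma)|$, so assume that there is none. Sort the at most $k|\Gamma|$ numbers $\tau-p_i$, where $\tau$ is a timestamp. Replace each distinct number by its rank, written with $L$ bits. This turns $t_h-p$ into a tuple $x_h$ of strings with the same comparisons. By Lemma~\ref{lem:lie}, it remains to count the homomorphisms with $\chi(x_h)=1$ for each listed pair $(F,\chi)$ with $\gamma[F]\ne0$.

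Give the leaves level $L$. Assign to each node $y$ the bit positions after the level of its parent, up to and including position $\ell(y)$. For a root, start at position $1$. For each leaf $i$, the nodes of $\up i$ then partition the $L$ positions.

Consider the atom of an edge $(uv,i)$. For each triple $(u',v',\tau)$ with $(u'v',\tau)\in E(\Gamma)$, check whether the string of $\tau-p_i$ has the bits that $\chi$ prescribes for $x_i$. If so, permit the tuple that assigns $u'$ to $u$, $v'$ to $v$, and to each $y\in\up i$ its piece of that string.

Every $i$ occurs in an edge. So in any solution the values on $\up i$ spell the string of a unique timestamp, and the solution defines a homomorphism $h$. Two leaves below $y$ share the pieces on $\up y$, which make up their first $\ell(y)$ bits. Hence $\chi(x_h)=1$. Conversely, a homomorphism with $\chi(x_h)=1$ gives each node a well-defined piece, and so comes from exactly one solution.
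\end{proof}

\subsection{From Joins to Temporal Motifs}
We now show that every query used by the algorithm is necessary.

\begin{lemma}\label{lem:lower}
Statement (b) of Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $Q=Q(H,F)$, and compute $p$ with $\Delta_F\varphi_H(p)\ne0$. Let $D$ be a common denominator of its coordinates. Consider an instance of $\cjoin(Q)$ of size $N$, and fix a total order on its values. A \emph{stamp} for $i\in I(H)$ is an assignment $\theta$ to $\up i$ that is part of a permitted tuple for some edge $(uv,i)$. There are at most $N$ stamps in total.

\emph{The temporal graphs.} Let $X$ be a set of inner nodes. Let $\theta$ be a stamp for $i$, and let $y_1,\dots,y_d=i$ be the path from the root to $i$. The \emph{key} of $\theta$ is
\[(a,\ \theta(y_1),\ b_1,\ \theta(y_2),\ b_2,\ \dots,\ b_{d-1},\ \theta(y_d)).\]
Here $a$ is the position in $F$ of the tree containing $i$. The bit $b_j$ is $0$ if $y_{j+1}$ is the left child of $y_j$ after the exchanges at $X$, and $1$ otherwise. The keys of distinct stamps differ in some position. Let $r_X(\theta)\in[N]$ be the lexicographic rank of the key, and give $\theta$ the timestamp
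\[p_i+\frac{r_X(\theta)}{2DN}.\]
The timestamps of distinct stamps never differ by a multiple of $1/D$. In particular, they are distinct and satisfy Definition~\ref{def:host}.

The temporal graph $\Gamma_X$ has a vertex $(v,\alpha)$ for each $v\in V(H)$ and each value $\alpha$ that occurs for $v$. It has a single vertex for each isolated vertex of $H$. Each permitted tuple $(\alpha,\beta,\theta)$ for an edge $(uv,i)$ gives an edge between $(u,\alpha)$ and $(v,\beta)$ at the timestamp of $\theta$. Then $\Gamma_X$ has a natural $H$-colouring $c$. By Lemma~\ref{lem:isolate} and polynomial interpolation, $g(f)$ oracle calls of size at most $g(f)N$ yield
\[C_X=\sum_{\substack{h\colon H\to\Gamma_X\\ c\circ h=\mathrm{id}}}\varphi_H(t_h).\]

\emph{The signed sum.} A homomorphism in this sum chooses a value for each non-isolated vertex and a stamp $\theta_i$ for each $i$, such that every edge receives a permitted tuple. The set of these choices does not depend on $X$. A choice has weight $\varphi_H(p+\eps\sigma)$, where $\sigma$ is the order of the keys of the $\theta_i$. Call a node $y$ \emph{coherent} for a choice if the stamps $\theta_i$ at the leaves below $y$ all agree on $\up y$.

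The choices for which all nodes are coherent are exactly the solutions of the join instance. For such a choice, two keys from the same tree first differ in the bit that follows the lowest common ancestor of their leaves. Hence $\sigma=\sigma_X$, and the choice contributes $\Delta_F\varphi_H(p)$ to $\sum_X(-1)^{|X|}C_X$.

For any other choice, take a lowest node $y$ that is not coherent. It is an inner node, and both its children are coherent. So the stamps below one child all have the same restriction to $\up y$, and those below the other child all have another, different restriction. We claim that $\sigma$ does not change when $y$ is added to or removed from $X$. This operation only flips the bit that follows $y$. Two keys from below different children of $y$ already differ before that bit. Two keys from below the same child have the same bit. A key from below $y$ and a key from elsewhere differ at an earlier position. This proves the claim, and so the contributions of the choice cancel in pairs.

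Thus $\sum_X(-1)^{|X|}C_X$ equals $\Delta_F\varphi_H(p)$ times the number of solutions. Apart from sorting, the reduction takes time $g(f)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The shadow is well defined by Corollary~\ref{cor:unique}. It is computable by Lemma~\ref{lem:normal} and because visibility is decidable. For (a), a term without time variables is a multiple of a power of $|V(\Gamma)|$. For each other term, Lemma~\ref{lem:germs} and~\eqref{eq:germ} express $\varphi_H(t)$ as a linear combination of functions $\overline{\gamma_p}(t-p)$. Apply Lemma~\ref{lem:joins} to each of them. Every query that arises satisfies $\Delta_F\varphi_H(p)=\gamma_p[F]\ne0$, and so belongs to $\Sh(f)$. Part (b) is Lemma~\ref{lem:lower}.
\end{proof}

\section{A Classification for Temporal Motif Parameters}
In this section we prove Theorem~\ref{thm:dichotomy}.

\subsection{An FPT Algorithm for Bounded Shadow Width}
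The instances produced by our reduction have small domains, so ordinary dynamic programming suffices.

\begin{lemma}\label{lem:dp}
Each instance of $Q(H,F)$ produced by Lemma~\ref{lem:joins} can be solved in time $g(H)\,|\Gamma|^{3w+O(1)}$, where $w=\adw(Q(H,F))$.
\end{lemma}
\begin{proof}
Set $\mu(v)=1/3$ for vertices and $\mu(y)=b(y)/(3L)$ for nodes. This is a fractional independent set, and each variable $x$ has at most $2^{3L\mu(x)}$ values. By exhaustive search, find a tree decomposition whose bags have weight at most $w$. Each bag has at most $2^{3Lw}\le(2k|\Gamma|)^{3w}$ assignments. The standard dynamic programme over the decomposition counts the solutions within the stated time.
\end{proof}

\subsection{Parameterised Intractability along Large Shadow Width}
Marx~\cite{Marx13} proved that, under the Exponential Time Hypothesis, classes of joins of unbounded adaptive width are intractable. A parameterised reduction needs a routing of \emph{constant} load. To find one, we follow his strategy of choosing a highly connected set of maximum weight.

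Fix a join query $Q$. A \emph{walk} is a non-empty sequence of variables in which consecutive entries lie in a common atom. A \emph{measure} is a non-negative real function $\alpha$ on the variables, with total mass $|\alpha|$. A \emph{flow} gives non-negative weights to finitely many walks, and its \emph{value} is their total weight. It goes \emph{from $\alpha$ to $\beta$} if these measures record the weight that starts and ends at each variable. Its \emph{load} is the maximum, over all atoms, of the weight of the walks that meet the atom.

Flows can be scaled, reversed, added and concatenated. The load is subadditive under the last two operations. A flow from $\sum_j\alpha_j$ can be split into flows from the individual $\alpha_j$. We call a measure $\lambda$ \emph{linked} if any two measures $\alpha,\beta\le\lambda$ of equal mass are joined by a flow of load at most $1$.

\begin{lemma}\label{lem:linked}
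For each fractional independent set $\mu$, there is a linked measure whose mass is at least the $\mu$-width of $Q$.
\end{lemma}
\begin{proof}
Let $w$ be the $\mu$-width and let $D$ be a common denominator of $\mu$. In the primal graph, replace each variable $x$ by a clique of $D\mu(x)$ copies, and join the copies of adjacent variables completely. Call the result $G$.

A tree decomposition of $G$ gives one of $Q$: place a variable in each bag that contains all its copies. The copies of the variables of an atom form a clique, so each atom is covered. Hence $\mathrm{tw}(G)+1\ge Dw$.

Every graph $G$ has a set $S$ of at least $\mathrm{tw}(G)+1$ vertices such that any $A,B\subseteq S$ with $|A|=|B|$ are joined by $|A|$ vertex-disjoint paths (Reed~\cite{Reed97}; see also~\cite{HW17}). Let $\lambda(x)$ be the number of copies of $x$ in $S$, divided by $D$. Then $|\lambda|\ge w$.

Two measures $\alpha,\beta\le\lambda$ of equal mass lift, after multiplication by $D$, to two vectors in $[0,1]^S$ with equal sums. The polytope of such pairs is a cube cut by one equation with coefficients $\pm1$, so its vertices are integral. Our pair is therefore a convex combination of pairs $A,B$ as above. Take the same combination of their path systems, project it to $Q$, and divide by $D$. An atom has at most $D$ copies of its variables in total, so the load is at most $1$.
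\end{proof}

\begin{lemma}\label{lem:routing}
Let $R$ be a graph on $[k]$ of maximum degree at most $4$, and suppose that $\adw(Q)>k^2$. Then there are atoms $e_1,\dots,e_k$ and, for each edge $jj'$ of $R$, a flow of value $1$ whose walks start in $e_j$ and end in $e_{j'}$, such that the sum of these flows has load at most $162$.
\end{lemma}
\begin{proof}
A linked measure is at most $1$ at each variable, so the supremum $\Lambda^*$ of the masses of linked measures is finite. By Lemma~\ref{lem:linked}, there is a linked $\lambda$ of mass $\Lambda>\max(k^2,\Lambda^*/2)$. Set $\pi=\lambda/\Lambda$ and $\theta=1/20$. A \emph{bundle} is a flow of value $\theta$ whose walks all meet one common atom.

\begin{claim}
There are $k$ bundles whose sum has load at most $1$ and starts at a measure that is at most $\lambda$.
\end{claim}

Suppose not. Call a measure $\nu$ \emph{bad} if $|\nu|\le k\theta$ and every flow from $\nu$ to $|\nu|\pi$ has load more than $2\theta$.

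There are no $k$ bad measures $\nu_1,\dots,\nu_k$ with sum at most $\lambda$. Indeed, their total mass $s$ would satisfy $s\le k^2\theta\le\theta\Lambda$. Route their sum to $s\pi$ with load at most $1$, and split this flow according to the $\nu_j$. The $j$-th part ends at a measure $\beta_j\le s\pi\le\theta\lambda$. Since also $|\nu_j|\pi\le\theta\lambda$, we can route $\beta_j$ to $|\nu_j|\pi$ with load at most $\theta$. As $\nu_j$ is bad, the $j$-th part has load more than $\theta$, so it contains a bundle. These $k$ bundles contradict our supposition.

Starting from $\lambda$, subtract a bad measure as long as one lies below the remainder. This stops after fewer than $k$ steps. The remainder $\lambda'$ has mass at least $(1-\theta)\Lambda$, and no measure below it is bad.

Let $\alpha,\beta\le\lambda'$ have equal mass, and join them by a flow of load at most $1$. Remove bundles from this flow until its load is below $\theta$. By our supposition, fewer than $k$ bundles are removed. Their sum goes from some $\alpha'\le\lambda'$ to some $\beta'\le\lambda'$, both of the same mass at most $k\theta$. Neither is bad, so we can join them through $|\alpha'|\pi$ with load at most $4\theta$. In total, $\alpha$ and $\beta$ are joined with load at most $5\theta=1/4$. Hence $4\lambda'$ is linked. Its mass exceeds $2\Lambda>\Lambda^*$, a contradiction. This proves the claim.

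Let the $j$-th bundle start at $\alpha_j$, and let $e_j$ be its common atom. Cut its walks at $e_j$ and reverse them. Then route $\sum_j\alpha_j$ to $k\theta\pi$ with load at most $1$, split, and concatenate. We obtain flows $\Phi_j$ of value $\theta$ whose sum has load at most $2$. The flow $\Phi_j$ starts in $e_j$ and ends at a measure $\beta_j\le(k\theta/\Lambda)\lambda$.

For an edge $jj'$ of $R$, follow $\Phi_j$, then a flow from $\beta_j$ to $\beta_{j'}$ of load at most $k\theta/\Lambda$, and then the reverse of $\Phi_{j'}$. Each $\Phi_j$ is used at most four times, and $R$ has at most $2k$ edges. So the total load is at most $8+2k^2\theta/\Lambda\le8+2\theta$. Multiplying by $1/\theta=20$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For the upper bound, run the algorithm of Theorem~\ref{thm:main}(a) and answer its calls by Lemma~\ref{lem:dp}. The number of calls is at most $g(f)\log^k|\Gamma|$, and $\log^k|\Gamma|\le g(k)\,|\Gamma|$.

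For the lower bound, we count the $\kappa$-cliques of an $n$-vertex graph $G$, where $\kappa\ge2$. Let $R$ be the $\kappa\times\kappa$ grid, whose vertices we call cells. Shortening walks to paths does not increase loads. So, for a given query and given atoms $e_j$, the conclusion of Lemma~\ref{lem:routing} is the feasibility of a finite rational linear programme. Enumerate $\mathcal F$ until some $Q\in\Sh(f)$ has such a routing. By Lemma~\ref{lem:routing} the search ends, in time depending only on $\kappa$. After clearing denominators, each grid edge $jj'$ has a list of $D$ paths from $e_j$ to $e_{j'}$, and each atom meets at most $162D$ of the listed paths.

Let $s=\lceil n^{1/D}\rceil$, and encode the vertices of $G$ by distinct strings in $[s]^D$. Labelling each listed path with a digit from $[s]$ gives each grid edge a string. Call a labelling \emph{valid at the cell} $(a,b)$ if the following hold:
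\begin{itemize}
\item the horizontal grid edges at the cell all encode the same vertex $u$;
\item the vertical grid edges at the cell all encode the same vertex $v$;
\item $u=v$ if $a=b$, and $uv\in E(G)$ if $a\ne b$.
\end{itemize}
A labelling that is valid at every cell assigns one vertex to each row and the same vertex to the corresponding column. These labellings are thus in bijection with the ordered $\kappa$-cliques of $G$.

We build an instance of $\cjoin(Q)$ in which a value of a variable is a labelling of the paths through it. For an atom $e$, consider the labellings of the paths meeting $e$ that are valid at all cells $j$ with $e_j=e$. Each of them induces a tuple of values on $e$, and we permit these tuples. There are at most $s^{162D}\le(2^Dn)^{162}$ of them.

Consecutive variables on a path share an atom, so a solution gives each path a single digit. Hence the solutions are the labellings that are valid at every cell, and their number is $\kappa!$ times the number of $\kappa$-cliques. The instance has size at most $g(\kappa)\,n^{162}$, and Theorem~\ref{thm:main}(b) solves it with an oracle for $f$.
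\end{proof}

\section{Classifications for Temporal Subgraphs and $\delta$-Temporal Motifs}
For both applications we first compute the normal form. Let $H$ be a skeleton in which each edge is its own time variable, and let $\preccurlyeq$ be a partial order on its edges. Let $f$ count the vertex-injective homomorphisms that respect $\preccurlyeq$, either weakly or strictly. We may also impose the window $\max t-\min t\le1$.

For a set $B$ of edges, let $\Omega_B(z)$ be the number of maps $B\to[z]$ that respect $\preccurlyeq$ in the same sense. This is the weak or strict order polynomial of $B$. Let $\omega(B)$ be its coefficient of $z$. We need three values:
\begin{itemize}
\item two incomparable edges have $\Omega_B=z^2$ and $\omega(B)=0$;
\item a weak chain of $b$ edges has $\Omega_B=\binom{z+b-1}{b}$ and $\omega(B)=1/b$;
\item a strict chain of $b$ edges has $\Omega_B=\binom zb$ and $\omega(B)=(-1)^{b-1}/b$.
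\end{itemize}
A \emph{quotient map} is a homomorphism of skeletons that is surjective on vertices, time variables and edges.

\begin{lemma}\label{lem:coeff}
For every skeleton $K$ and every generic $t\in\Q^{I(K)}$,
\[|\Aut(K)|\,\varphi_K(t)=(-1)^{|V(H)|-|V(K)|}\sum_q\ \prod_{v\in V(K)}\big(|q^{-1}(v)|-1\big)!\prod_{i\in I(K)}\omega\big(q^{-1}(i)\big).\]
The sum is over the quotient maps $q\colon H\to K$ such that $t\circ q$ respects $\preccurlyeq$ weakly and satisfies the window, if there is one.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:isolate} to $\Gamma=K_t$, as in Corollary~\ref{cor:unique}. Each homomorphism counted by $f(\Gamma_A^z)$ projects to a homomorphism $q\colon H\to K$ that uses only edges of $A$ and for which $t\circ q$ satisfies the stated conditions. The number of counted homomorphisms above such a $q$ is
\[\prod_{v}z_v(z_v-1)\cdots\big(z_v-|q^{-1}(v)|+1\big)\ \prod_i\Omega_{q^{-1}(i)}(z_i).\]
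The alternating sum over $A$ keeps the maps that are surjective on edges. An empty fibre gives the factor $1$, which has no linear term. Taking the linear coefficient of each factor yields the formula.
\end{proof}

We will also use a simple fact: if $\varphi_K\ne0$, then a forest without inner nodes is visible for $\varphi_K$.

\subsection{Counting Temporal Subgraphs}
\begin{lemma}\label{lem:subeasy}
Suppose that $P=(H,\preccurlyeq)$ has a vertex cover $S$ of size at most $c$ and no temporal matching of size more than $c$, where $c\ge1$. Then its embeddings and its strict embeddings can be counted in time $g(P)\,|\Gamma|^{O(c^2)}$.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge. Let $\gamma$ be the indicator of the linear extensions of $\preccurlyeq$, and fix one linear extension $\sigma_0$. Choose $\eta>0$ so that $\eta|E(H)|$ is smaller than every gap between timestamps. Then $t_h$ respects $\preccurlyeq$ weakly if and only if $\overline\gamma(t_h+\eta\sigma_0)=1$, and strictly if and only if $\overline\gamma(t_h-\eta\sigma_0)=1$. In all other cases these values are $0$.

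M\"obius inversion over the partitions $\rho$ of $V(H)$ replaces the sum over vertex-injective homomorphisms by sums over all homomorphisms from the skeletons $H/\rho$. These skeletons keep all time variables, and partitions that create a loop are omitted. By Lemmas~\ref{lem:joins} and~\ref{lem:dp}, it suffices to show that $\adw(Q(H/\rho,F))=O(c^2)$ whenever $\gamma[F]\ne0$.

The \emph{owner} of an edge of $H$ is its endpoint outside $S$, if it has one. At most $c^2$ edges have no owner, and each vertex owns at most $c$ edges. A node of $F$ is \emph{pure} if all edges below it have one common owner, and \emph{mixed} otherwise. A lowest mixed node is either a leaf without owner, or an inner node whose children are pure with different owners. Let $y_1,\dots,y_r$ be the nodes of the second kind. We show that $r\le2c^2$.

Since $\gamma[F]\ne0$, some $\sigma_X$ is a linear extension. Moreover, for each $j$ there are comparable edges below different children of $y_j$. Otherwise the exchange at $y_j$ would never affect $\gamma$, and $\gamma[F]$ would be $0$. Choose such a pair $e_j\prec e_j'$ at minimum distance in $\sigma_X$. The leaves below $y_j$ form an interval of $\sigma_X$, so no edge $e$ satisfies $e_j\prec e\prec e_j'$.

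Among the edges placed between $e_j$ and $e_j'$, move those greater than $e_j$ to just after $e_j'$, and the others to just before $e_j$. Keep the order within each of the two groups. The result is again a linear extension. The intervals for different $j$ are disjoint, so all $r$ pairs can be made consecutive at once. Each pair has two distinct owners, and each owner occurs in at most $c$ pairs. A greedy choice now gives a temporal matching of size at least $r/(2c)$. Hence $r\le2c^2$.

Let $Z$ consist of the mixed nodes and of those vertices of the query that are images of $S$. The mixed nodes are covered by at most $3c^2$ sets $\up i$, each of which lies in an atom. So $Z$ has weight at most $3c^2+c$ under every fractional independent set.

We construct a tree decomposition. Take a bag $\{v\}$ for each vertex $v$ of the query, and arrange these bags in a path. For each pure node $y$, take a bag consisting of $y$, its pure ancestors, and the image $v$ of its owner. Attach this bag to the bag of the parent of $y$ if that parent exists and is pure, and to $\{v\}$ otherwise. Finally, add $Z$ to every bag. Every atom is covered, and the bags containing any given variable are connected. Outside $Z$, each bag lies in a single atom. So the adaptive width is at most $3c^2+c+1$.
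\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The upper bound is Lemma~\ref{lem:subeasy}.

Suppose that the vertex-cover number is unbounded. Counting static embeddings of the underlying graphs $H$ is then $\Wone$-hard~\cite{CM14}. Given $H$ and a static graph $G$, find some $(H,\preccurlyeq)\in\mathcal C$ by enumeration. Make every edge of $G$ present at each of $|E(H)|$ timestamps. The temporal count is the static count multiplied by the positive number $\Omega_{E(H)}(|E(H)|)$.

It remains to treat bounded vertex-cover number and unbounded temporal matchings. By Theorem~\ref{thm:dichotomy}, it suffices to show that the shadow width is unbounded. Given $\kappa\geq 2$, choose $P\in\mathcal C$ with a temporal matching of size $m=\binom\kappa2$ whose vertices avoid a minimum vertex cover. This is possible because only boundedly many pairs of a temporal matching can have a vertex in that cover. Index the pairs by $ab$ with $1\le a<b\le\kappa$.

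Form a skeleton $K$ as follows. For each $a$, identify all vertices $u_{ab}$ and $v_{ba}$ into a vertex $x_a$. For each pair, identify the time variables of $e_{ab}$ and $e_{ab}'$ into one variable $i_{ab}$. No loop arises, since the identified vertices are independent. No two edges become equal, since $e_{ab}$ and $e'_{ab}$ have the distinct endpoints $x_a$ and $x_b$ outside the vertex cover.

Every quotient map $H\to K$ is therefore bijective on edges. So exactly $m$ of its time fibres have size $2$, and all others have size $1$. By the listed values of $\omega$, all non-zero terms in Lemma~\ref{lem:coeff} have the same sign. The linear extension from the temporal matching gives a generic $t$ at which our own quotient map contributes a non-zero term. Hence $\varphi_K\ne0$.

For a forest $F$ without inner nodes, $Q(K,F)$ thus lies in the shadow. Its atoms have three variables each. Its primal graph contains a subdivided $\kappa$-clique, formed by the paths $x_a,i_{ab},x_b$. With $\mu\equiv1/3$, its adaptive width is at least $\kappa/3$.
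\end{proof}

\subsection{Counting $\delta$-Temporal Motifs}
\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $H$ be the skeleton of the motif, with time variables $1,\dots,k$. By Lemma~\ref{lem:coeff}, only quotients $K$ of $H$ occur in the normal form.

\emph{The easy cases.} We show that $Q(K,F)$ is acyclic for every quotient $K$ and every forest $F$. Either all but at most one of the edges of $K$ join the same two vertices, or $K$ is a star with three distinct leaves. Delete the atoms one by one, starting with the exceptional edge if there is one. At each step, the vertices that the current atom shares with the remaining atoms lie in all of them. If the current atom has time variable $i$, then the sets $\up i\cap\up j$ form a chain under inclusion. So one remaining atom contains all the shared nodes as well, and the current atom is an ear. Theorem~\ref{thm:main}(a) now gives the algorithm.

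\emph{The hard cases.} Let $r\in\{3,4\}$. We say that $Q$ \emph{contains an $r$-cycle} if it has $r$ cyclically arranged variables such that each consecutive pair lies in an atom, and each atom meets these variables within a consecutive pair. Given a graph $G$, let these $r$ variables range over $V(G)$ and give all others a single value. In each atom that contains a consecutive pair, require that pair to be adjacent in $G$. The solutions are the closed walks of length $r$ in $G$. Together with the degrees, their number determines the number of $r$-cycles in $G$. By Theorem~\ref{thm:main}(b), it therefore suffices to find a query in the shadow that contains a $3$-cycle or a $4$-cycle.

Every time fibre is a strict chain. So all terms in Lemma~\ref{lem:coeff} have the sign $(-1)^{|V(H)|-|V(K)|+k-|I(K)|}$. At generic points we thus have
\begin{equation}\label{eq:positive}
\pm\varphi_K(t)=\sum_qa_q\,\one\big[t_{q(1)}\le\dots\le t_{q(k)}<t_{q(1)}+1\big],\qquad a_q>0,
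\end{equation}
where $q$ ranges over all quotient maps. In particular, $\varphi_K\ne0$ whenever $K$ arises by identifying vertices without creating loops and identifying consecutive time variables.

Let $U$ be the simple graph underlying $H$. If identifying vertices of $U$ can produce a triangle without producing a loop, then this quotient and a forest without inner nodes give a $3$-cycle. Assume that this is impossible. If $U$ has a $4$-cycle, then that cycle is induced, and we conclude in the same way.

Otherwise $U$ has no path with three edges, since its ends would be non-adjacent and could be identified. So $U$ is a disjoint union of stars. Three components can be glued to form a triangle, and so can two components of which one has two edges. Hence $U$ is a star or consists of two disjoint edges. In the second case, identify one endpoint of each edge to obtain a star.

We are not in an easy case, so $k\ge4$ and each leaf of the star lies on at most $k-2$ of the $k$ edges. Identify the leaves into two vertices $a$ and $b$ that each lie on at least two edges. To do so, let $a$ be a leaf on at least two edges if there is one, and the union of two leaves otherwise.

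Read $e_1,\dots,e_k$ as a cyclic word in the letters $a$ and $b$. There are two disjoint pairs of cyclically adjacent positions that each carry both letters. Indeed, if the word has two runs, take the two boundaries between them. If it has at least four runs, take the first and the third boundary.

For each of the two pairs that has the form $\{j,j+1\}$, identify its two time variables. Call the resulting skeleton $K$. If both pairs have this form, let $y,y'$ be the two new time variables. For a forest without inner nodes, $a,y,b,y'$ is a $4$-cycle in $Q(K,F)$, and we are done.

Otherwise one pair gives a new time variable $y$, and the other pair is $\{1,k\}$. Let $F$ have a single inner node $y'$, with children $1$ and $k$. Again $a,y,b,y'$ is a $4$-cycle in $Q(K,F)$. It remains to show that $F$ is visible. Choose $p$ strictly increasing along the time variables of $K$, with $p_k=p_1+1$. The jump $\Delta_F\varphi_K(p)$ compares two points close to $p$, one on each side of the hyperplane $t_k=t_1+1$. If $p\circ q$ is not non-decreasing, the term of $q$ in~\eqref{eq:positive} vanishes at both points. If it is non-decreasing, then $q(1)=1$ and $q(k)=k$ by surjectivity. The term then equals $a_q$ where $t_k<t_1+1$, and $0$ on the other side. Our own quotient map is of this second kind, so the jump is non-zero.
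\end{proof}

\section{Conclusion and Future Work}
The complexity of a temporal motif parameter is that of its shadow, a finite set of static joins read off from the jumps of its normal form. This yields a parameterised dichotomy for all temporal motif parameters, and explicit criteria for temporal subgraphs and $\delta$-temporal motifs.

Our lower bounds use temporal graphs in which many edges share a timestamp. This can matter. If the underlying graph of $\Gamma$ is simple and all edges have different timestamps, then each static star has exactly one temporal order. Totally ordered stars are then easy to count, although they are hard in general by Theorem~\ref{thm:sub}. We leave the following question open:
\begin{center}
\emph{Is there an analogue of Theorem~\ref{thm:main} for temporal graphs without simultaneous edges?}
\end{center}

Theorem~\ref{thm:dichotomy} applies in particular to every class of temporal patterns in the sense of~\cite{MMR26}. We have not compared shadow width with the connected quotient width of~\cite{Cer26} on such classes. More generally, it would be useful to know whether large shadow width is always witnessed by a bounded number of nested time scales. Finally, motifs that forbid all other edges during their window lie outside our definition, and their complexity remains to be classified.

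\end{document}
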